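\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\TopO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\newcommand{\claim}[1]{\smallskip\noindent\textsf{Claim #1:}\ }

\begin{document}

\title[Exotic tori as leaves of s.r.f]{Exotic tori as leaves of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a singular Riemannian foliation with compact aspherical leaves on a compact simply connected manifold. Its principal leaves are homeomorphic to a torus $T^n$, and it has been an open question whether they can be exotic tori. By keeping track of the fundamental group, we prove that they are diffeomorphic to $T^n$, in every codimension, provided that $n\neq 4$ or that $\F$ has a singular leaf. In contrast, every exotic torus of dimension $n\geq 5$ is an exceptional leaf of such a foliation, so these foliations need not come from torus actions. We also prove that for $n\leq 3$ they always do.
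\end{abstract}
\maketitle

\section{Introduction}

This section fixes the terminology and contains the statements of the results, which are Theorems \ref{thm-standard}, \ref{thm-exotic}, \ref{thm-homogeneous} and \ref{thm-criterion}. Our general reference is Molino \cite{Molino}.

\begin{dfn}
A \emph{singular Riemannian foliation} (s.r.f) of a Riemannian manifold $M$ is a partition $\F$ into connected immersed submanifolds, called \emph{leaves}, such that
\begin{enumerate}
\item the smooth vector fields tangent to all leaves span the tangent space of each leaf at each point;
\item a geodesic that is orthogonal to one leaf is orthogonal to all leaves that it meets.
\end{enumerate}
\end{dfn}

Throughout, $M$ is compact, connected and without boundary, and $\F$ is \emph{closed}, i.e., its leaves are compact. Leaves of maximal dimension are \emph{regular} and the others are \emph{singular}. A regular leaf is \emph{principal} if its holonomy is trivial and \emph{exceptional} otherwise. The principal leaves fill an open dense set and are diffeomorphic to each other. We call $\F$ \emph{homogeneous} if its leaves are the orbits of a smooth action of a compact connected Lie group.

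Galaz-Garc\'{\i}a and Radeschi \cite{GR} introduced \emph{A-foliations}, the closed s.r.f with aspherical leaves, as a generalization of torus actions. They proved that if $M$ is simply connected, then the regular leaves are homeomorphic to tori. For every $n\geq5$ there are \emph{exotic tori}, i.e., smooth manifolds homeomorphic but not diffeomorphic to $T^n$ (see Wall \cite[\S15A]{Wall}). This leads to two questions about A-foliations on simply connected manifolds (see \cite{GR,FW,Corro}).
\begin{enumerate}
\item[(Q1)] Can the principal leaves be exotic tori?
\item[(Q2)] Is the foliation always homogeneous?
\end{enumerate}

Homogeneity, which excludes exotic leaves, was proved in \cite{GR} in codimension one and for one-dimensional leaves. Corro proved it in codimension two \cite{Corro}, and for regular foliations with flat leaves \cite{Corro2}. In the other direction, Farrell and Wu \cite{FW} constructed Riemannian foliations by exotic tori on manifolds with finite abelian fundamental group.

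Our main result answers (Q1), with no assumption on the codimension or on the metric of the leaves.

\begin{thm}\label{thm-standard}
Let $\F$ be a closed s.r.f on $M$ whose principal leaf $L$ is homeomorphic to $T^n$. Then $L$ is diffeomorphic to $T^n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n\neq4$ and the image of $\pi_1(L)\to\pi_1(M)$ can be generated by two elements;
\item[(b)] $n=4$ and $\F$ has a singular leaf.
\end{enumerate}
In particular, the principal leaves of an A-foliation on a simply connected manifold are standard tori, except possibly when $n=4$ and all leaves are regular.
\end{thm}

The word ``principal'' cannot be replaced by ``regular''. The next theorem shows this, and gives a negative answer to (Q2) for every $n\geq 5$.

\begin{thm}\label{thm-exotic}
Let $X$ be a smooth manifold homeomorphic to $T^n$, $n\geq5$. Then $X$ is a leaf of a regular A-foliation on a compact simply connected manifold of dimension $3n$. If $X$ is exotic, this foliation is not homogeneous.
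\end{thm}

For leaves of low dimension the answer to (Q2) is positive.

\begin{thm}\label{thm-homogeneous}
Let $\F$ be an A-foliation on a simply connected manifold $M$, with regular leaves of dimension $n\leq3$. Then the leaves of $\F$ are the orbits of a smooth effective action of $T^n$.
\end{thm}

Theorem \ref{thm-standard} rests on a result about arbitrary leaves. Let $L$ be a closed connected manifold. The \emph{track} of a loop $\varphi_t$ in $\Diff(L)$, based at the identity, is the class of $t\mapsto\varphi_t(x)$ in $\pi_1(L,x)$. The tracks form a central subgroup $\Tr(L)$. Let $\Van(L)$ be the subgroup generated by $\Tr(L)$ and by the classes of the fibers of all smooth circle bundles with total space $L$.

\begin{thm}\label{thm-criterion}
\
\begin{enumerate}
\item[(a)] If $L$ is a principal leaf of a closed s.r.f on $M$, then the kernel of $\pi_1(L)\to\pi_1(M)$ is contained in $\Van(L)$.
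\item[(b)] A closed connected manifold $L$ is a principal leaf of a closed s.r.f on some compact simply connected manifold if and only if $\Van(L)=\pi_1(L)$.
\end{enumerate}
\end{thm}

\begin{rem}
The blow-up in Proposition \ref{prop-blowup} is of the kind used in the desingularization of Alexandrino \cite{Alex}. He makes a s.r.f regular by successive blow-ups along its strata, and the leaves in each exceptional divisor fiber over the leaves of the center. Removing the singular strata can destroy simple connectivity, so we record what is lost. It turns out to be a family of circles that fiber the leaves, and on a torus such circles can be rotated. For Theorem \ref{thm-homogeneous} we go through the strata from the smallest to the largest, as in \cite{Alex}, and compare local actions by homotheties.

The description of $\pi_1(L)$ by central elements and circles is due to \cite{GR}. Theorem \ref{thm-criterion} adds the smooth information and the converse. Diffeomorphisms of exotic tori have been studied through smoothing theory before, for instance in \cite{BKKT}. For the patching of local torus actions, compare Haefliger and Salem \cite{HS}.
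\end{rem}

\begin{rem}\label{rem-four}
We do not settle (Q1) for regular foliations with four-dimensional leaves, or (Q2) for $n=4$. In the first case we prove only that $L\times S^1$ is diffeomorphic to $T^5$. To our knowledge no exotic $4$-torus is known.
\end{rem}

The plan is the following. Section \ref{sec-prop} describes the blow-up and the regular part of a s.r.f. Theorems \ref{thm-criterion} and \ref{thm-standard} are proved in Section \ref{sec-standard}, Theorem \ref{thm-exotic} in Section \ref{sec-exotic}, and Theorem \ref{thm-homogeneous} in Section \ref{sec-homogeneous}. The appendix states the classical facts about tori that we use, labelled (T1)--(T5).

\section{Properties of a closed s.r.f}\label{sec-prop}

Let $\Mreg$ be the union of the regular leaves and $M_0$ the union of the principal leaves. The \emph{strata} are the unions of the leaves of a fixed dimension. We begin with the slice theorem of Mendes and Radeschi. In their statement we replace the principal bundle by one of its components, and the structure group by the stabilizer of that component.

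\begin{prop}[\cite{MR}]\label{prop-slice}
Let $p\in M$ and $V=\nu_pL_p$. There are a closed s.r.f $\F_p$ on the Euclidean space $V$, invariant under homotheties, a compact group $K\subset O(V)$ that permutes its leaves, and a connected principal $K$-bundle $P\to L_p$ with the following properties.
\begin{enumerate}
\item[(a)] A tube around $L_p$ is diffeomorphic to $P\times_KV^\epsilon$, where $V^\epsilon$ is a ball. The leaves of $\F$ correspond to the images of the sets $P\times L'$, $L'\in\F_p$.
\item[(b)] The identity component $K^0$ is the largest connected subgroup of $O(V)$ that preserves each leaf of $\F_p$.
\end{enumerate}
\end{prop}

There is an orthogonal splitting $V=V_0\oplus V_1$, where $V_0$ is the union of the point leaves. The foliation $\F_p$ is the product of the points of $V_0$ with a s.r.f of $V_1$, and all leaves in the unit sphere $S(V_1)$ have positive dimension. Near $L_p$, the stratum of $p$ is $P\times_K(V_0\cap V^\epsilon)$. In particular singular strata have codimension at least two.

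Call a component of a singular stratum \emph{final} if the foliation of $S(V_1)$ is regular. Equivalently, no other singular points accumulate on it, so that one blow-up makes $\F$ regular near it. Components of codimension two are final, because then $S(V_1)$ is a single leaf. So are the components formed by the singular leaves of largest dimension.

\begin{prop}\label{prop-blowup}
\
\begin{enumerate}
\item[(a)] Near each final component there is a principal leaf that is the total space of a smooth bundle whose fiber is a leaf of the regular foliation of the round sphere $S(V_1)$. If the component has codimension two, this fiber is a meridian of the component.
\item[(b)] The map $\pi_1(\Mreg)\to\pi_1(M)$ is onto. Its kernel is normally generated by the meridians of the components of codimension two.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma$ be the union of the final components and $M^\circ=\Mreg\cup\Sigma$, an open set. Blow up $M^\circ$ along $\Sigma$ as in \cite{Alex}, and cut along the exceptional divisor. The result is a manifold $\bar M$ with interior $\Mreg$, whose boundary is the unit normal bundle of $\Sigma$. Over the tube of Proposition \ref{prop-slice}, it is an open subset of
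\[
P\times_K\bigl(V_0\times S(V_1)\times[0,\epsilon)\bigr).
\]
Hence $\F$ extends to a regular foliation of $\bar M$. Its leaves in this chart are the images of the sets $P\times\{v_0\}\times L'\times\{t\}$, with $L'$ a leaf in $S(V_1)$. Such a leaf fibers over $L_p$, and the fiber consists of finitely many copies of $L'$. So it fibers with fiber $L'$ over a finite cover of $L_p$. Since $M_0$ is dense, some of these leaves are principal. This proves (a).

The set $M-M^\circ$ is a locally finite union of submanifolds of codimension at least three, so $\pi_1(M^\circ)=\pi_1(M)$ by general position. We recover $M^\circ$ from $\bar M\simeq\Mreg$ by collapsing the fibers of the sphere bundle $\partial\bar M\to\Sigma$. Item (b) now follows from van Kampen's theorem.
\end{proof}

Next we replace the regular part by a fiber bundle. The construction is a finite dimensional version of Haefliger's classifying space \cite{Haefliger}.

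\begin{prop}\label{prop-bundle}
There are a smooth bundle $E\to B$ with compact fiber and connected total space, and a map $E\to\Mreg$ that is an isomorphism on $\pi_1$, with the following property. The preimage of $M_0$ in $E$ is the pullback of the bundle $M_0\to M_0/\F$ by a bundle projection $B_0\to M_0/\F$ with connected fibers, where $B_0\subset B$ is open.
\end{prop}
\begin{proof}
Let $q$ be the codimension of the regular leaves and $\mathcal{P}\to\Mreg$ the bundle of transverse orthonormal frames. The lifted foliation of $\mathcal{P}$ has compact leaves without holonomy, namely the holonomy covers of the leaves of $\F$ (see \cite{Molino}). So it is given by an $O(q)$-equivariant bundle $\mathcal{P}\to Q$. Let $Z$ be the Stiefel manifold of $q$-frames in $\R^{q+3}$, which is $2$-connected. Set $E=(\mathcal{P}\times Z)/O(q)$ and $B=(Q\times Z)/O(q)$. Then $E\to\Mreg$ is a bundle with fiber $Z$. The last assertion holds because $O(q)$ acts freely on the part of $Q$ that lies over $M_0/\F$.
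\end{proof}

We end the section with two lemmas on aspherical manifolds. For the first one compare \cite{GR}.

\begin{lemma}\label{lemma-aspherical}
Let $F\to N\to N'$ be a smooth bundle of closed connected manifolds, with $N$ aspherical. Then $F$ and $N'$ are aspherical and $\pi_1(F)\to\pi_1(N)$ is injective.
\end{lemma}
\begin{proof}
The universal cover of $N$ is contractible and fibers over the universal cover $\tilde N'$, with fiber a connected cover of $F$. Base and fiber have finite dimension. With coefficients in any field, the tensor product of their top nonzero homology groups survives in the Serre spectral sequence. Thus $\tilde N'$ is acyclic over every field, hence contractible. The homotopy sequence gives the result.
\end{proof}

\begin{lemma}\label{lemma-translations}
Let a compact Lie group $K$ act freely on a closed aspherical manifold $P$ with $\pi_1(P)=\Z^n$, and trivially on $H_1(P)$. If $\dim P/K\leq3$, then $P$ is diffeomorphic to $T^n$ in such a way that $K$ acts by translations.
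\end{lemma}
\begin{proof}
Let $\tilde K$ be the group of all lifts of elements of $K$ to the universal cover $\tilde P$. It contains $\Z^n$ as a central subgroup. It acts freely and properly on a contractible manifold, so it is torsion free. Hence $\tilde K^0\cong\R^r$. This subgroup is central, because it contains a central lattice. Thus the center of $\tilde K$ has finite index. By Schur's theorem the commutator subgroup is finite, and therefore trivial. We conclude that $\tilde K\cong\R^r\times\Z^k$.

The manifold $P/K=\tilde P/\tilde K$ is aspherical with fundamental group $\Z^k$. By (T1) it is diffeomorphic to $\R^k/\Z^k$. The principal $\R^r$-bundle $\tilde P/\Z^k\to P/K$ is trivial. This gives a diffeomorphism $\tilde P\cong\R^r\times\R^k$ under which $\tilde K$ acts by translations.
\end{proof}

\section{Proof of Theorems \ref{thm-criterion} and \ref{thm-standard}}\label{sec-standard}

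\begin{proof}[Proof of Theorem \ref{thm-criterion}]
(a) Regard $L$ as a fiber of the bundle $E\to B$ of Proposition \ref{prop-bundle}, and let $j:\pi_1(L)\to\pi_1(E)=\pi_1(\Mreg)$ be the induced map. Its kernel is the image of the boundary map $\pi_2(B)\to\pi_1(L)$. This map sends a sphere to the track of the clutching loop of the bundle over that sphere. So $\ker j\subset\Tr(L)$.

Let $R$ be the kernel of $\pi_1(E)\to\pi_1(M)$. By Proposition \ref{prop-blowup}, $R$ is generated by loops of the following form: run along a path in $E$ to a fiber $L_i$, go around a fiber of a smooth circle bundle $L_i\to L_i'$, and return along the path. Trivialize $E$ over the projection of the path to $B$. This identifies $L_i$ with $L$ by a diffeomorphism, and shows that the loop is the image under $j$ of a fiber of a smooth circle bundle with total space $L$. Therefore
\begin{equation}\label{eq-R}
R\subset j(\Van(L)).
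\end{equation}
The kernel of $\pi_1(L)\to\pi_1(M)$ is $j^{-1}(R)$, which lies in $\Van(L)\cdot\ker j=\Van(L)$.

(b) The condition is necessary by (a). Suppose that it holds. Since $\pi_1(L)$ is finitely generated, it is generated by the tracks of loops $\varphi^1,\dots,\varphi^a$ and the fibers of circle bundles $L\to L_1,\dots,L\to L_b$. Use the loops to clutch an $L$-bundle over a wedge of $a$ two-spheres. Pull it back to the connected sum of $a$ copies of $S^2\times S^2$, by a map that is onto on $\pi_2$. The fundamental group of the total space is the quotient of $\pi_1(L)$ by the chosen tracks.

Let $D_i\to L_i$ be the disc bundle with $\partial D_i=L$. Choose $b$ disjoint discs in the base, and replace the part $L\times D^4$ over the $i$-th disc by $D_i\times S^3$. This kills the $i$-th circle, so the resulting manifold is simply connected.

Give $D_i$ a connection metric. Foliate $D_i\times S^3$ by the products of points of $S^3$ with the zero section and with the distance tubes around it. This is a s.r.f for the product metric, and away from the zero section it is a Riemannian submersion. Extend the base metric, the horizontal distribution and the fiber metrics over the rest of the bundle by partitions of unity. We obtain a closed s.r.f with principal leaf $L$.
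\end{proof}

The second item of the next corollary is the result of \cite{GR} mentioned in the introduction.

\begin{cor}\label{cor-simply}
Let $M$ be simply connected.
\begin{enumerate}
\item[(a)] The base $B$ is simply connected.
\item[(b)] If the principal leaf $L$ is aspherical, then it is homeomorphic to a torus.
\end{enumerate}
\end{cor}
\begin{proof}
Here $R=\pi_1(E)$, so $j$ is onto by \eqref{eq-R}. This gives (a). For (b), note that $\pi_1(L)=\Van(L)$ is torsion free, and is generated by central elements and by elements that generate normal cyclic subgroups. If two of the latter, $k$ and $l$, did not commute, then $l$ would invert $\langle k\rangle$. But $l$ fixes the commutator, which is a nontrivial element of $\langle k\rangle\cap\langle l\rangle$. So $\pi_1(L)$ is free abelian, and (T1) applies.
\end{proof}

We now show that an exotic torus has few tracks.

\begin{prop}\label{prop-tracks}
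Let $X$ be a smooth manifold homeomorphic to $T^n$, $n\geq5$. If $\pi_1(X)/\Tr(X)$ can be generated by two elements, then $X$ is diffeomorphic to $T^n$.
\end{prop}
\begin{proof}
Regard $X$ as a smooth structure on $T^n=\R^n/\Lambda$, and let $\sigma\in h(T^n)$ be its class, as in (T3). For $\gamma\in\Lambda$ define $\mathrm{pr},a_\gamma:S^1\times T^n\to T^n$ by $\mathrm{pr}(t,x)=x$ and $a_\gamma(t,x)=x+t\gamma$.

\claim{1} \emph{If $\gamma\in\Tr(X)$, then $a_\gamma^*\sigma=\mathrm{pr}^*\sigma$.}

Let $\varphi_t$ be a smooth loop of diffeomorphisms of $X$ with track $\gamma$. Then $\Phi(t,x)=(t,\varphi_t(x))$ is a diffeomorphism of the smooth structure $\mathcal{S}=S^1\times X$. As a homeomorphism of $T^{n+1}$, it induces the same map on $\pi_1$ as the linear map $A(t,x)=(t,x+t\gamma)$. So the two are homotopic, and by (T2) there is a homeomorphism of $T^{n+1}\times[0,1]$ that restricts to $\Phi$ and to $A$ at the two ends. Pulling back $\mathcal{S}\times[0,1]$ by it gives a concordance between $\Phi^*\mathcal{S}=\mathcal{S}$ and $A^*\mathcal{S}$.

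The class of $\mathcal{S}$ is $\mathrm{pr}^*\sigma$. Since $A$ is a diffeomorphism of the standard torus, the class of $A^*\mathcal{S}$ is $A^*\mathrm{pr}^*\sigma=a_\gamma^*\sigma$. This proves Claim 1.

\claim{2} \emph{$\sigma=0$.}

Otherwise let $k$ be the largest integer with $\sigma\in h^k(T^n)$. By (T4) we have $k\geq3$, and the leading term of $\sigma$ is a nonzero alternating $k$-linear map
\[
\sigma_k:\Lambda\times\dots\times\Lambda\longrightarrow\pi_k(\TopO).
\]
Let $\gamma\in\Tr(X)$. By Claim 1 and the naturality in (T4), $a_\gamma^*\sigma_k=\mathrm{pr}^*\sigma_k$. Evaluate both sides on the generator of $\pi_1(S^1)$ and on $v_2,\dots,v_k\in\Lambda$. We get
\[
\sigma_k(\gamma,v_2,\dots,v_k)=0.
\]
Hence $\sigma_k$ descends to an alternating $k$-linear map on $\Lambda/\Tr(X)$. This group is generated by two elements and $k\geq3$, so $\sigma_k=0$. This contradiction proves Claim 2, and the proposition follows from (T3).
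\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-standard}]
Consider any smooth circle bundle with total space $L$. By Lemma \ref{lemma-aspherical} its fiber has infinite order in the abelian group $\pi_1(L)$. So the bundle is orientable, and it is given by a free circle action. The fiber is the track of this action. Hence $\Van(L)=\Tr(L)$.

(a) For $n\leq3$ use (T1). Let $n\geq5$. By Theorem \ref{thm-criterion}, $\pi_1(L)/\Tr(L)$ is a quotient of the image of $\pi_1(L)$ in $\pi_1(M)$. Now apply Proposition \ref{prop-tracks}.

(b) There is a final component. By Proposition \ref{prop-blowup}, $L$ is the total space of a bundle whose fiber is a leaf, of positive dimension, of a regular Riemannian foliation of a round sphere. By Gromoll and Grove \cite{GG} and Lytchak and Wilking \cite{LW}, such a foliation has a single leaf, or is given by an isometric action of $\R$ or $SU(2)$, or is the Hopf fibration of $S^{15}$. The fiber is compact, and it is aspherical by Lemma \ref{lemma-aspherical}, so it is a circle. Thus $L$ has a free circle action with three-dimensional quotient, and Lemma \ref{lemma-translations} applies.

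The last assertion of the theorem follows from Corollary \ref{cor-simply}.
\end{proof}

If $M$ is simply connected and $n=4$, the same argument gives $\Tr(L)=\pi_1(L)$. Then Proposition \ref{prop-tracks} applies to $L\times S^1$, as stated in Remark \ref{rem-four}.

\section{Proof of Theorem \ref{thm-exotic}}\label{sec-exotic}

Regard $X$ as a smooth structure on $T^n=\R^n/\Lambda$, with class $\sigma$, and let $e_1,\dots,e_n$ be the standard basis of $\Lambda=\Z^n$. It is classical that some finite cover of $X$ is standard. We need a little more.

\begin{lemma}\label{lemma-covers}
There is $r\geq2$ such that, for each $i$, the cover $X_i$ of $X$ associated to $\Lambda_i=r\Lambda+\Z e_i$ is diffeomorphic to $T^n$.
\end{lemma}
\begin{proof}
Choose $m\geq2$ that annihilates $\pi_k(\TopO)$ for all $k\leq n$, and set $r=m^n$. Let $D_i$ be the linear self-map of $T^n$ that fixes $e_i$ and multiplies the other basis vectors by $m$. It induces zero on alternating $k$-linear maps with values in $\pi_k(\TopO)$, for $3\leq k\leq n$. By (T4), $D_i^*$ maps $h^k(T^n)$ into $h^{k+1}(T^n)$. So $(D_i^n)^*\sigma=0$. This is the class of $X_i$, and (T3) applies.
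\end{proof}

Let $L$ be the cover of $X$ associated to $r\Lambda$, with deck group $\Gamma=\Lambda/r\Lambda$. For each $i$, identify $X_i$ with $\R^n/\Lambda_i$ by a diffeomorphism that induces the identity on $\pi_1$. This identifies $L$ with $\R^n/r\Lambda$, in a way that depends on $i$, and the deck transformation $e_i$ becomes a translation. Translating by $te_i$ gives an isotopy $\varphi^i_t$ of $L$ from the identity to $e_i$. The path $t\mapsto\varphi^i_t(x)$ projects to a loop in $X$ with class $e_i$. We reparametrize the isotopy so that it is stationary near its ends.

Let $\Gamma$ act on $S^{2n}\subset\mathbb{C}^n\oplus\R$, with $e_i$ rotating the $i$-th complex coordinate by $2\pi/r$. Set
\[
N=(L\times S^{2n})/\Gamma .
\]
The images of the sets $L\times\{z\}$ form a regular Riemannian foliation of $N$, for a product of invariant metrics. The leaves over the two poles are diffeomorphic to $L/\Gamma=X$. Since $N$ is an $S^{2n}$-bundle over $X$, we have $\pi_1(N)=\Lambda$. We will kill this group without changing the foliation near those two leaves.

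Let $O\subset S^{2n}$ be the set where all complex coordinates are nonzero. The group $\Gamma$ acts freely on $O$, and over the oriented manifold $O/\Gamma$ the foliation is a bundle with fiber $L$. Choose points $z_1,\dots,z_n\in O$ with different real coordinates. Rotating the $i$-th coordinate of $z_i$ gives a path from $z_i$ to $e_i\cdot z_i$. These paths project to disjoint embedded circles in $O/\Gamma$, which have trivial normal bundles. Lift a tubular neighborhood of the $i$-th circle to a map $c_i:[0,1]\times D^{2n-1}\to O$ with $c_i(1,w)=e_i\cdot c_i(0,w)$. Then
\[
L\times S^1\times D^{2n-1}\longrightarrow N,\qquad (x,t,w)\longmapsto[\varphi^i_t(x),c_i(t,w)]
\]
is a foliated embedding, and it sends the factor $S^1$ to the class $e_i$.

For each $i$, remove the interior of the image and glue in $L\times D^2\times S^{2n-2}$, foliated by the copies of $L$. Call the result $(M,\F)$. The removal does not change $\pi_1$, because $2n-1\geq3$. The gluing kills $e_1,\dots,e_n$. So $M$ is simply connected. Near the new pieces $\F$ is a fiber bundle, so a bundle-like metric extends over them as in Section \ref{sec-standard}. All leaves are covered by $L$, and $X$ is one of them.

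Finally, a compact connected Lie group that acts effectively on a closed aspherical manifold is a torus (Conner and Raymond \cite{CR}). So an aspherical orbit of a compact connected group is a standard torus, and $\F$ is not homogeneous if $X$ is exotic. \qed

\begin{rem}
Take the product of $(M,\F)$ with $S^2$, foliated by the orbits of the rotations about an axis. This shows that every exotic torus of dimension at least five is also a singular leaf of an A-foliation on a simply connected manifold.
\end{rem}

\section{Proof of Theorem \ref{thm-homogeneous}}\label{sec-homogeneous}

The proof has three steps. We first identify the torus that has to act. We then construct the action near each leaf. Finally we patch the local actions, one stratum at a time.

\begin{lemma}\label{lemma-marking}
The bundle $M_0\to M_0/\F$ has trivial monodromy on $H_1$ of the fibers. The set $M-M_0$ has codimension at least two.
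\end{lemma}
\begin{proof}
Each loop in $M_0/\F$ lifts to a loop in $B_0$, which contracts in $B$ by Corollary \ref{cor-simply}. This gives the first assertion.

By Proposition \ref{prop-blowup}, $\pi_1(\Mreg)$ is generated by conjugates of loops in principal leaves. The normal bundle of $\F$ is trivial along these loops, so it is orientable over $\Mreg$. Hence the holonomy groups of regular leaves contain no reflections, and the exceptional leaves fill a set of codimension at least two. The singular strata also have codimension at least two.
\end{proof}

We can therefore identify the groups $H_1$ of all principal leaves, continuously, with one lattice $\Lambda\cong\Z^n$. Set $T=(\Lambda\otimes\R)/\Lambda$. A smooth action of $T$ on a saturated open set is called \emph{admissible} if its orbits are the leaves and, for each $x\in M_0$ in that set, the orbit map $T\to L_x$ is a diffeomorphism that induces the identity of $\Lambda$.

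\begin{prop}\label{prop-local}
Each leaf has a neighborhood with an admissible action.
\end{prop}
\begin{proof}
We use the notation of Proposition \ref{prop-slice}. Radeschi \cite{Radeschi} proved that a s.r.f of a round sphere with leaves of dimension at most three is given by an isometric action. So the leaves of $\F_p$ are the orbits of $K^0$, and the leaves of $\F$ in the tube are the images $P/K_v$ of the sets $P\times\{v\}$.

\claim{1} \emph{If the leaf $L=P/K_v$ is principal, then $K_v$ is trivial.}

The action of $K_v$ on the normal space of $K^0v$ at $v$ is the holonomy of $L$, so it is trivial. Hence an element of $K$ that fixes $K^0v$ pointwise is the identity. The leaf $L$ fibers over a finite cover of $L_p$ with fiber $K^0v$, which is aspherical by Lemma \ref{lemma-aspherical}. By \cite{CR}, $K^0$ is a torus, and so it acts freely on $K^0v$.

Thus $K_v$ is finite, and it is the deck group of $P\to L$. Since $\pi_1(L)$ is abelian, $K_v$ acts trivially on $H_1(P)=\pi_1(P)$. By Lemma \ref{lemma-aspherical} this group contains $\pi_1(K^0)$, so $K_v$ centralizes $K^0$. Therefore $K_v$ fixes $K^0v$ pointwise, and Claim 1 follows.

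\claim{2} \emph{$K$ acts trivially on $H_1(P)$.}

By Claim 1, for each $v$ on a principal leaf the map $x\mapsto[x,v]$ induces an isomorphism $H_1(P)\to\Lambda$. By Lemma \ref{lemma-marking} these $v$ form a connected set, so the isomorphism does not depend on $v$. Since $[xk,v]=[x,kv]$, Claim 2 follows.

\smallskip
By Lemma \ref{lemma-translations}, a torus acts simply transitively on $P$ and commutes with $K$. Identify it with $T$ by means of the isomorphism $H_1(P)\to\Lambda$. The induced action on $P\times_KV^\epsilon$ is admissible.
\end{proof}

The orbit map of an admissible action at $x$ is homotopic, within a small tube around $L_x$, to the orbit map at a point of $M_0$. So the induced homomorphism $\Lambda\to H_1(L_x)$ does not depend on the action. Neither does the isotropy group $T_x$, because it is the kernel of the induced map $T\to H_1(L_x;\R)/H_1(L_x;\Z)$.

For a closed subgroup $H\subset T$ set $M_H=\{x\in M: T_x=H\}$. These sets are saturated submanifolds, and only finitely many are nonempty. Points in the closure of $M_H$ have isotropy groups that contain $H$. On $M_H$ the foliation is a bundle with fiber $T/H$.

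\begin{prop}\label{prop-isotopy}
Let $W$ be a saturated open subset of $M_H$, and let $\alpha,\alpha'$ be admissible actions defined near $W$. Then there is a smooth family $\Phi_s$, $s\in[0,1]$, of diffeomorphisms defined near $W$ such that
\begin{enumerate}
\item[(a)] each $\Phi_s$ maps leaves onto leaves and preserves each leaf in $W$;
\item[(b)] $\Phi_0$ is the identity and $\Phi_1$ conjugates $\alpha$ to $\alpha'$.
\end{enumerate}
\end{prop}
\begin{proof}
Conjugation by a member of a family that satisfies (a) and starts at the identity preserves admissibility. So we may modify $\alpha$ in three stages and compose the families.

\claim{1} \emph{We can arrange that $\alpha=\alpha'$ on $W$.}

On each fiber of $W\to W/\F$, the two actions are simply transitive actions of $T/H$ that induce the same isomorphism on $H_1$. By (T5) the space of such actions on a fiber is contractible. So the two actions on $W$ are joined by a smooth path $\beta^s$ of fiberwise actions. Average the vector fields $(\partial_s\beta^s_t)\circ(\beta^s_t)^{-1}$ over $t\in T/H$. We obtain a time dependent vector field, tangent to the leaves, whose flow conjugates $\beta^0$ to $\beta^s$. Write it as a combination of action fields of $\alpha$ with smooth coefficients, and extend the coefficients to a neighborhood of $W$. The flow of the extended field preserves each leaf. This proves Claim 1.

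\smallskip
Let $d\alpha$ and $d\alpha'$ be the induced linear actions on $\nu=TM|_W/TW$. The exponential maps of invariant metrics give tubular neighborhood maps $e$ and $e'$, defined near the zero section of $\nu$, that carry $d\alpha$ to $\alpha$ and $d\alpha'$ to $\alpha'$. Let $m_s$ be the homothety of $\nu$ with factor $s$.

\claim{2} \emph{We can arrange in addition that $d\alpha=d\alpha'$.}

The maps $m_s^{-1}e^{-1}\alpha'_t\,e\,m_s$ preserve each orbit of $d\alpha$, and they converge to $d\alpha'_t$ as $s\to0$. Hence, for $x\in W$, the linear map
\[
u(t,x)=(d\alpha_t)^{-1}\circ d\alpha'_t:\nu_x\to\nu_x
\]
lies in the compact group $G$ of all linear maps that preserve each $H$-orbit in $\nu_x$. It lies in $G^0$, because $T$ is connected.

The group $H$ acts effectively on $\nu_x$, since the free orbits are dense. So $H^0\subset G^0$, and these two groups have the same orbits. The group $G^0$ acts effectively on its principal orbits, which are tori. By \cite{CR} it is a torus that acts freely on them. Comparing dimensions we get $G^0=H^0$. Thus $u$ is a smooth map $T\times W\to H^0$. In additive notation,
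\[
d\alpha'_t=d\alpha_{t+u(t,x)}\ \text{ on }\nu_x,\qquad u(t'+t,x)=u(t',tx)+u(t,x).
\]

Take $v\in\nu_x$ with free orbit. Since both actions are admissible, the maps $t\mapsto m_s^{-1}e^{-1}\alpha'_t\,e\,m_s(v)$ into this orbit induce the same map on $H_1$ as $t\mapsto d\alpha_t(v)$. So does their limit. Therefore $u(\cdot,x)$ is null-homotopic. It follows that $u$ lifts to a smooth map $\tilde u$ into the Lie algebra of $H$, with $\tilde u(0,x)=0$, that satisfies the same cocycle identity. Let $f(x)$ be the mean of $\tilde u(\cdot,x)$ over $T$. Averaging the identity over $t'$ gives
\[
\tilde u(t,x)=f(x)-f(tx).
\]
Extend $f$ to a neighborhood of $W$, and consider the vector field whose value at $y$ is that of the $\alpha$-action field of $-f(y)$. Its flow preserves each leaf and fixes $W$ pointwise. Its time one map acts on $\nu_x$ as $d\alpha_{\exp(-f(x))}$, and so it conjugates $d\alpha$ to $d\alpha'$. This proves Claim 2.

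\smallskip
Now $\psi=e^{-1}e'$ maps orbits of $d\alpha$ onto orbits of $d\alpha$, because $e$ and $e'$ both map these orbits onto leaves. It fixes $W$ pointwise and induces the identity on $\nu$. Hence $\psi_s=m_s^{-1}\psi\,m_s$ extends smoothly to $s=0$ by the identity. The family $e\psi_se^{-1}$ satisfies (a). It ends at $e'e^{-1}$, which conjugates $\alpha$ to $\alpha'$.
\end{proof}

Call a compact saturated set \emph{good} if it has a neighborhood with an admissible action.

\begin{lemma}\label{lemma-patch}
Let $A$ and $A'$ be good. Suppose that $A\cap A'$ has a neighborhood in $A\cup A'$ that is contained in some $M_H$. Then $A\cup A'$ is good.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\alpha'$ be admissible actions near $A$ and $A'$. Choose a saturated open neighborhood $U$ of $A\cap A'$ on which both are defined, and such that $U\cap(A\cup A')\subset M_H$. Let $\Phi_s$ be given by Proposition \ref{prop-isotopy} for $W=U\cap M_H$. The sets $A-U$ and $A'-U$ are compact, saturated and disjoint. So there is a smooth function $\chi:M\to[0,1]$, constant on the leaves, that equals $0$ near the first set and $1$ near the second (see \cite{MR}).

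Set $\Psi(y)=\Phi_{\chi(y)}(y)$. This map sends each leaf of $W$ diffeomorphically onto itself. At $x\in W$ the vector $\partial_s\Phi_s(x)$ is tangent to the leaf. Hence $d\Psi$ and $d\Phi_{\chi(x)}$ induce the same map between the normal spaces of the leaf, and $d\Psi_x$ is invertible. Thus $\Psi$ is a diffeomorphism between neighborhoods of $W$. On each leaf it agrees with some $\Phi_s$, so $\Psi\alpha\Psi^{-1}$ is admissible.

Use $\alpha$ near $A-U$, the action $\Psi\alpha\Psi^{-1}$ near $U\cap(A\cup A')$, and $\alpha'$ near $A'-U$. These germs are compatible along the leaves of $A\cup A'$. Since $M/\F$ is a compact metric space, they define an admissible action on a neighborhood of $A\cup A'$.
\end{proof}

We can now finish the proof of Theorem \ref{thm-homogeneous}. List the isotropy groups as $H_1,\dots,H_m$, so that each one precedes its proper subgroups. The sets $C_i=M_{H_1}\cup\dots\cup M_{H_i}$ are compact, and $M_{H_i}$ is open in $C_i$. Set $C_0=\emptyset$.

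Suppose that $C_{i-1}$ is good. Then it has a good neighborhood $A_0$ in $C_i$. The closure of $C_i-A_0$ is a compact subset of $M_{H_i}$. By Proposition \ref{prop-local} it is covered by finitely many good subsets of $M_{H_i}$. Adding these to $A_0$ one at a time, by Lemma \ref{lemma-patch}, we see that $C_i$ is good. By induction $M=C_m$ is good. The resulting action is free on $M_0$, hence effective. \qed

\section{Appendix}

Here we state the facts about tori that were used above.

\medskip
\noindent\textbf{(T1)} \emph{A closed aspherical manifold with fundamental group $\Z^n$ is homeomorphic to $T^n$. If it is smooth and $n\leq3$, it is diffeomorphic to $T^n$.}

See \cite{HW,KS} for $n\geq5$ and \cite{FQ} for $n=4$. For $n=3$ this is Waldhausen's theorem together with the Poincar\'e conjecture, proved by Perelman.

\medskip
\noindent\textbf{(T2)} \emph{For $n\geq5$, two homotopic homeomorphisms of $T^n$ are the two ends of a homeomorphism of $T^n\times[0,1]$.}

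Indeed, a homotopy gives a homotopy equivalence of $T^n\times[0,1]$ that is a homeomorphism on the boundary. Such a map is homotopic to a homeomorphism relative to the boundary \cite{HW,KS}.

\medskip
Two smooth structures on a closed manifold $N$ are \emph{concordant} if they are the ends of a smooth structure on $N\times[0,1]$. Let $h(N)=[N,\TopO]$ be the set of homotopy classes of maps. The following is due to Kirby and Siebenmann \cite[Essays I and IV]{KS}.

\medskip
\noindent\textbf{(T3)} \emph{Let $N$ be a closed smooth manifold of dimension at least five. The concordance classes of smooth structures on $N$ correspond bijectively to $h(N)$, and the given structure corresponds to $0$. The correspondence commutes with pullback by diffeomorphisms and by smooth finite coverings. Taking the product with $S^1$ corresponds to pullback by the projection $S^1\times N\to N$. Concordant structures are diffeomorphic.}

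\medskip
The space $\TopO$ is an infinite loop space \cite{BV}. It is $2$-connected and its homotopy groups are finite \cite[Essay V]{KS}. So $h$ is the degree zero part of a cohomology theory. A torus is stably a wedge of spheres, so its Atiyah--Hirzebruch spectral sequence collapses. This gives the next statement.

\medskip
\noindent\textbf{(T4)} \emph{The skeletal filtration $h(T^n)=h^3(T^n)\supset\dots\supset h^{n+1}(T^n)=0$ satisfies}
\[
h^k(T^n)/h^{k+1}(T^n)\cong H^k(T^n;\pi_k(\TopO))=\mathrm{Hom}\bigl({\textstyle\bigwedge^k}\pi_1(T^n),\pi_k(\TopO)\bigr).
\]
\emph{The filtration and the isomorphisms are natural for maps between tori.}

\medskip
\noindent\textbf{(T5)} \emph{For $k\leq3$, the inclusion of the translations into the group of diffeomorphisms of $T^k$ that act trivially on $H_1$ is a homotopy equivalence.}

This is elementary for $k=1$. It is due to Earle and Eells \cite{EE} for $k=2$, and it follows from Hatcher \cite{Hatcher1,Hatcher2} for $k=3$. The quotient of the two groups is the space of simply transitive actions of $T^k$ on itself that induce the identity on $H_1$. This space is therefore contractible.

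\end{document}
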